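\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=28mm]{geometry}
\setlist{nosep,leftmargin=*,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\NS}{\mathrm{NS}}\newcommand{\PC}{\mathrm{PC}}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Hs}{\mathcal H}\newcommand{\T}{\mathrm T}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\size}{size}\DeclareMathOperator{\out}{out}
\title{Width and monomial size of uniform polynomial consequences\\[3pt]
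\large Gap theorems for Nullstellensatz and Polynomial Calculus over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper strengthens Riis's four-way classification of uniform
consequences in Nullstellensatz and Polynomial Calculus. That
classification assumes positive characteristic, and its exponential size
bounds count zero coefficients.

In characteristic $p$ we prove one inequality for all universe sizes $n$:
deriving the targets requires a monomial that mentions
$\min\{n/2,1/\delta\}-O(1)$ elements of the universe, where $\delta$ is the
$p$-adic distance from $n$ to the hardness spectrum. For refutations of
first-order sentences with unary symbols, the four types hold for ordinary
monomial size. For hereditary families, which include all relativised
families, monomial size is polynomial or $2^{\Omega(n)}$ over every field.
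These results rest on a short reduction to the pigeonhole principle.

For arbitrary uniform families in characteristic zero, the linear gap is
false. Instead, Nullstellensatz degree is either eventually bounded or
$\Omega(\log n/\log\log n)$ for almost all $n$, and this rate is attained.
We also determine, for each of the two systems, the best lower bound valid
at all large $n$.
\end{abstract}

\section{Introduction}
One finite list of polynomial patterns produces a system of equations and a
family of target equations on a universe of any size $n$. We ask how the
cost of deriving the targets can depend on $n$. Riis~\cite{Riis} recently
proved that in positive characteristic the degree follows one of four
patterns. It is bounded ($\T_1$), at least linear ($\T_2$), bounded on some
residue classes and at least linear on the rest ($\T_3$), or it fluctuates
through infinitely many recurring values ($\T_4$). He deduced a
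polynomial-versus-exponential classification of proof size, in which a
polynomial is charged for its whole coefficient table, zeros included.
We sharpen the lower bounds in that theorem, prove size classifications
that count only the monomials actually written, and treat characteristic
zero.

The proof systems are Nullstellensatz (NS)~\cite{BIKPP} and Polynomial
Calculus (PC)~\cite{CEI}. Each variable is indexed by at most $k$ elements
of the universe, called \emph{labels}. The \emph{width} of a monomial is the
number of distinct labels it mentions. Width is at most $k$ times degree, so
a width lower bound implies a degree lower bound. The converse fails.

\paragraph{Complexity gaps and the earlier classification.}
Gap theorems begin with tree-like resolution~\cite{RiisTree}. Dantchev and
Riis~\cite{DR} separated polynomial size from size $2^{\Omega(n^\varepsilon)}$
in general resolution, for sentences relativised to a unary predicate.
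The four algebraic types appeared in~\cite{RiisLICS}, with logarithmic and
doubly logarithmic degree bounds based on Kraj\'i\v cek's periodicity
theorem~\cite{Kraj}. The bounds became linear in~\cite{Riis}. They do not
yield monomial-size bounds through the usual size--degree
relation~\cite{CEI,IPS}, because there may be $n^2$ or more variables.
The same obstacle applies to Pang's recent relation for resolution over
polynomials~\cite{Pang}.

Riis and Sitharam announced a constant-versus-linear gap in
1997~\cite{RS97}. The argument was incomplete and the claim remained a
conjecture; see~\cite[Section~1]{Riis}. In characteristic zero they later
showed that uniformly generated modules behave generically at all but
finitely many sizes~\cite{RS01}. We bound the number and magnitude of the
exceptional sizes for each degree, and refute the linear gap for uniform
families in that characteristic.

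\paragraph{The strengthened profiles.}
Put $\lambda(x)=\log x/\log\log x$. Additive constants are omitted from the
table. The classes \emph{thin} and \emph{hereditary} are defined in
Section~\ref{sec:systems}.
\begin{center}\small
\begin{tabular}{@{}p{.2\textwidth}p{.3\textwidth}p{.43\textwidth}@{}}
\toprule
Setting & Result of \cite{Riis} & Result here\\
\midrule
Characteristic $p$, all requests
& Degree $n/4k$ in $\T_2$ and on hard classes of $\T_3$ ($n/2k$ for
invariant targets); a further factor $p+2$ is lost in $\T_4$
& Width $n/2$, hence degree $n/2k$, for all targets; in $\T_4$ the same
bound at some size in every interval $[p^a,2p^a)$\\[3pt]
Characteristic $p$, thin refutations
& Four types for coefficient tables
& Four types for monomial size\\[3pt]
Any field, hereditary requests
& Characteristic $p$ only; coefficient tables
& Monomial size is polynomial or at least $2^{n/4}$\\[3pt]
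Characteristic $0$, all requests
& Not covered
& Degree is bounded, or $\Omega(\lambda(\log n))$ for NS and
$\Omega(\lambda(\log\log n))$ for PC; both are optimal\\
\bottomrule
\end{tabular}
\end{center}
Thin families include all four first-order examples of~\cite{Riis}.
The hereditary theorem is an algebraic counterpart of the Dantchev--Riis
theorem, with a linear exponent. We do not claim a monomial-size
classification for every uniform family. Ordering principles show that
degree linear in the universe size is compatible with small PC
proofs~\cite{GL}.

\paragraph{From a formal matching to a linear bound.}
A bijection between two universes would carry derivations from one to the
other. Universes of different sizes admit no bijection, but low-degree PC
may be unable to prove this. We show that an unrefuted bijection is
enough to move derivations. In characteristic $p$ the required lower bound
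is a lemma which \cite{Riis} proves in order to analyse its examples. Here
it replaces the whole representation-theoretic construction of that paper.
For hereditary families an unrefuted injection suffices, and Razborov's
theorem~\cite{Raz} supplies one over every field.

\paragraph{Algebraic antecedents.}
Designs for the bijection principle go back to Beame and Riis~\cite{BR}.
Low-degree reductions between polynomial systems are developed
in~\cite{BGIP}, and Kraj\'i\v cek~\cite{KrajW} pulled finite structures back
along a hypothetical pigeonhole injection. Harman~\cite{Harman} proved
periodicity for modular representations of symmetric groups in a linear
range. Our size arguments adapt random restrictions, as in~\cite{DR}, and
the induction of~\cite{CEI,IPS}. Treating $n$ as an indeterminate in
characteristic zero follows~\cite{RS01}.

\paragraph{Outline of the paper.}
Section~\ref{sec:systems} gives the definitions, and
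Section~\ref{sec:profiles} states the transfer theorem and the
classifications. Section~\ref{sec:transport} proves transfer, and
Section~\ref{sec:size} proves the size bounds.
Sections~\ref{sec:zero} and~\ref{sec:example} give the lower bounds and
the matching example in characteristic zero.

\section{Uniform systems, degree and width}\label{sec:systems}
Let $K$ be any field and write $[n]=\{0,\ldots,n-1\}$. We use the framework
of~\cite[Section~2]{Riis}. A \emph{basis} is a set on which the permutations
of $\mathbb N$ act, with an equivariant assignment of supports
$\supp o\subset\mathbb N$ of bounded size. An object is fixed by every
permutation that fixes its support pointwise, and only finitely many objects
are supported in each $[n]$. Thus $\pi o$ is defined for every injection
$\pi$ whose domain contains $\supp o$.

\begin{definition}[Uniform request]
A uniform request consists of a basis of variables with supports of size at
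most $k\ge1$, disjoint bases $\mathcal A,\mathcal B$ of axiom and target
indices with supports of size at most $\sigma\ge1$, and coefficients
$c(a,\nu)\in K$ for indices $a$ and monomials $\nu$. The coefficients are
invariant under simultaneous relabelling and vanish when $\deg\nu>D$.
The support of a monomial is the union of the supports of its variables.
Let $\mathcal A_n,\mathcal B_n$ be the indices supported in $[n]$, and put
\[
 f_{a,n}=\sum_{\supp\nu\subseteq[n]}c(a,\nu)\,\nu .
\]
At rank $n$ the axioms are $\Gamma_n=\{f_{a,n}:a\in\mathcal A_n\}$ and the
targets are $G^{(n)}_b=f_{b,n}$ for $b\in\mathcal B_n$. A \emph{refutation
request} has the single target $1$. We put $n_*=2kD$.
\end{definition}

An NS derivation expresses its target as a linear combination of products
$\mu f$, where $\mu$ is a monomial and $f$ an axiom. A PC derivation is a
sequence of lines ending with the target. Each line is zero, an axiom, a
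linear combination of two earlier lines, or a variable times an earlier
line. The \emph{monomials of a derivation} are those occurring with nonzero
coefficient in its products or lines. Its \emph{degree} and \emph{width} are
the maxima of $\deg\nu$ and $|\supp\nu|$ over them. Its \emph{monomial size}
is their number, counted with repetition. A \emph{$(d,w)$-derivation} has
degree at most $d$ and width at most $w$.

Fix one of the two systems. The profiles $h(n)$, $\omega(n)$ and $\size(n)$
are the least degree, width and monomial size of a derivation, maximised over
the targets at rank $n$. An underivable target has value $\infty$, and an
empty maximum is zero. A subscript names the system when necessary. We have
$\omega\le kh$ and $h_{\PC}\le h_{\NS}$. Bounded degree gives polynomial
size, by retaining only a basis of the bounded-degree consequences. This
is~\cite[Lemma~2.7]{Riis}, whose proof works over any field.

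\begin{definition}[Hereditary request]
A request is hereditary if $c(a,\nu)\ne0$ implies
$\supp a\subseteq\supp\nu$ for every axiom index $a$. No condition is placed
on the targets.
\end{definition}
Boolean axioms $x^2-x$, indexed by $x$, satisfy this condition, as does every
axiom whose index has empty support. Every family also has a hereditary
\emph{relativisation}. Add variables $u_i$ with axioms $u_i^2-u_i$, and
multiply each term $c(a,\nu)\nu$ of each old axiom by
$\prod_{i\in\supp a\cup\supp\nu}u_i$. The result says that the old axioms
hold on the set selected by $u$.

\begin{definition}[Thin request]
A \emph{collision class} of a system $\Gamma$ is a set $X$ of variables with
$x^2-x\in\Gamma$ for all $x\in X$ and $xx'\in\Gamma$ for all distinct
$x,x'\in X$. A refutation request is thin if the variables of $\Gamma_n$ can
be partitioned into $O(n)$ collision classes.
\end{definition}
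The first-order translation of~\cite[Section~2.3]{Riis} is thin whenever all
function and relation symbols have arity at most one. The graph variables
of one function at one argument form a class, and each relation variable is
a class by itself.

\section{Quantitative transfer and the strengthened profiles}\label{sec:profiles}
The linear bounds follow from the next statement. It holds separately for NS
and PC, and is proved in Section~\ref{sec:transport}.

\begin{theorem}[Transfer]\label{thm:transfer}
Put $r=w+\sigma$ and let $n\ge\max\{n_*,2r\}$. Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K$ has characteristic $p>0$, $m\ge2r$, and $m\equiv n\pmod q$ for some
power $q>r$ of $p$.
\item The request is hereditary, and $K$ and $m$ are arbitrary.
\end{enumerate}
If every target at rank $n$ has a $(d,w)$-derivation, then so does every
target at rank $m$.
\end{theorem}
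Taking $w=kd$ in (a) gives periodicity from rank $2kd+O(1)$ onwards. The
onset in~\cite[Theorem~3.1]{Riis} is $4kd+O(1)$. More importantly, the
hypotheses on the ranks now involve only $w$, so $d$ may be arbitrarily large.

\subsection{The classification in positive characteristic}
Let $K$ have characteristic $p$. The \emph{hardness spectrum}
$\Hs\subseteq\Z_p$ is the closed set of those $x$ for which there is no power
$q$ of $p$ such that $h$ is bounded on all large $n\equiv x\pmod q$.
By~\cite[Corollary~11.1]{Riis}, NS and PC have the same spectrum. It is empty
in $\T_1$, all of $\Z_p$ in $\T_2$, the union of the hard residue classes in
$\T_3$, and closed but not open in $\T_4$. Type $\T_4$ is the case in which
infinitely many finite values of $h$ each occur infinitely often. We use the
usual $p$-adic distance, with $1/0=\infty$ and $1/\dist_p(n,\varnothing)=0$.

\begin{theorem}[Four-way classification for width]\label{thm:charp}
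For every uniform request in characteristic $p$, either proof system, and
every $n\ge n_*$,
\begin{equation}\label{eq:pointwise}
 k\,h(n)\ \ge\ \omega(n)\ \ge\
 \min\Bigl\{\frac n2,\ \frac1{\dist_p(n,\Hs)}\Bigr\}-\sigma .
\end{equation}
In particular, $\omega(n)\ge n/2-\sigma$ holds
\begin{enumerate}[label=\textup{T\arabic*.},start=2]
\item at every $n\ge n_*$;
\item at every $n\ge n_*$ in a hard residue class;
\item at some $n\in[q,2q)$, for every power $q\ge n_*$ of $p$.
\end{enumerate}
In $\T_4$ there are also arbitrarily large $n$ with
$\frac{n}{(p+2)k}-\frac\sigma k\le h(n)<\infty$.
\end{theorem}
\begin{proof}
Suppose \eqref{eq:pointwise} fails. Put $w=\omega(n)$ and $r=w+\sigma$.
Then $2r<n$, and some $x\in\Hs$ is congruent to $n$ modulo a power $q>r$ of
$p$. There are finitely many targets at rank $n$, so all have
$(d,w)$-derivations for one finite $d$. Theorem~\ref{thm:transfer}(a) gives
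$h(m)\le d$ for all large $m\equiv x\pmod q$. This contradicts $x\in\Hs$.

The sizes listed for $\T_2$ and $\T_3$ belong to $\Hs$. In $\T_4$, choose
$x\in\Hs$ and take its representative $n\in[q,2q)$ modulo $q$. Then
$1/\dist_p(n,\Hs)\ge q>n/2$.

For the last assertion, let $d$ be a large recurring value, put
$r=kd+\sigma$, and choose a power $q$ of $p$ with $r<q\le pr$. Apply transfer
in both directions, with width $kd$ and degrees $d$ and $d-1$. It shows that
$h(n)=d$ for all $n\ge2r$ in some class modulo $q$. That class meets
$[2r,(p+2)r)$.
\end{proof}

\subsection{The polynomial--exponential consequence for monomial size}
\begin{corollary}[Four types for monomial size]\label{cor:thin}
For a thin refutation request in characteristic $p$, and either system,
$\size(n)$ is polynomial at all large sizes in $\T_1$, on the easy classes in
$\T_3$, and along an arithmetic progression in $\T_4$. It is
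$2^{\Omega(n)}$ at the sizes listed under \textup{T2--T4} in
Theorem~\ref{thm:charp}. In $\T_4$ it is finite and $2^{\Omega(n)}$ at
arbitrarily large sizes.
\end{corollary}
\begin{proof}
The upper bounds concern sizes at which the degree is bounded. At the listed
sizes, and at the finite peaks of $h_{\PC}$, we have $h_{\PC}(n)=\Omega(n)$.
Proposition~\ref{prop:classes} with $N=O(n)$ gives the lower bound for both
systems. At a finite peak $1$ lies in the ideal of $\Gamma_n$, so both sizes
are finite.
\end{proof}

\begin{theorem}[Hereditary requests over every field]\label{thm:hered}
For a hereditary request over any field, and either system, exactly one of
the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h$ is bounded and $\size(n)$ is bounded by a polynomial.
\item $\omega(n)>n/2-\sigma$ for all $n\ge n_*$, and
$\size(n)\ge2^{n/4-2\sigma-1}$ for all large $n$.
\end{enumerate}
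\end{theorem}
\begin{proof}
If $\omega(n)\le n/2-\sigma$ at a single $n\ge n_*$, then
Theorem~\ref{thm:transfer}(b) gives one degree bound for all ranks. Otherwise
the width assertion in (ii) holds, and Proposition~\ref{prop:restrict} gives
the size assertion.
\end{proof}
Remark~\ref{rem:sharp} shows that the constant $1/2$ in (ii) cannot be
increased, and that the size can be $2^{O(n)}$.

\subsection{The classification in characteristic zero}
\begin{theorem}[Two-way classification]\label{thm:zero}
For a uniform request in characteristic zero, either $h_{\NS}$ and $h_{\PC}$
are both eventually bounded, or there is a constant $C$ such that, for every
$d\ge2$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h_{\NS}(n)\le d$ for at most $d^{Cd}$ sizes $n$, all at most
$2^{d^{Cd}}$;
\item $h_{\PC}(n)\le d$ for at most $2^{d^{Cd}}$ sizes $n$, all at most
$2^{2^{d^{Cd}}}$.
\end{enumerate}
In the second case the following lower bounds hold.
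\begin{center}\upshape
\begin{tabular}{@{}lll@{}}
\toprule
& Outside a set of density zero & For all large $n$\\
\midrule
$h_{\NS}(n)$ & $\Omega(\lambda(n))$ & $\Omega(\lambda(\log n))$\\
$h_{\PC}(n)$ & $\Omega(\lambda(\log n))$ & $\Omega(\lambda(\log\log n))$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}
The proof is in Section~\ref{sec:zero}. One family, given in
Section~\ref{sec:example}, shows that both NS entries and the right-hand PC
entry are optimal.

\section{Transporting derivations along a formal matching}\label{sec:transport}
Throughout this section the hypotheses of Theorem~\ref{thm:transfer} are in
force.

\subsection{The matching equations}
Introduce variables $y_{ij}$ for $i\in[n]$ and $j\in[m]$, with axioms
\[
 y_{ij}^2-y_{ij},\qquad y_{ij}y_{il}\ \ (j\ne l),\qquad
 y_{ij}y_{hj}\ \ (i\ne h),\qquad \sum_{i<n}y_{ij}-1 .
\]
They describe an injection of $[m]$ into $[n]$. In case (a), add the row
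axioms $\sum_{j<m}y_{ij}-1$, which make it a bijection. We use two known
lower bounds.

\begin{lemma}[Pigeonhole obstructions]\label{lem:php}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Riis \cite[Lemma~14.1]{Riis}.)} In characteristic $p$, if
$\min\{m,n\}\ge2r\ge2$, $r<p^a$ and $p^a\mid m-n$, then the bijection axioms
have no PC refutation of degree at most $r$.
\item \textup{(Razborov \cite{Raz}.)} Over any field and for any $m>n$, every
PC refutation of the injection axioms has degree at least $n/2+1$.
\end{enumerate}
\end{lemma}
For $m\le n$ the injection axioms have a solution. Let $B$ be the space of
polynomials in $y$ with PC derivations of degree at most $r$ from the chosen
axioms. In both cases $1\notin B$. Put $Y=K[y]_{\le r}/B$, and write $[g]$
for the class of $g$.

A \emph{matching} $\pi$ is an injection from a subset of $[n]$ into $[m]$,
viewed as a set of edges. Put $y_\pi=\prod_{e\in\pi}y_e$. The following facts
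are immediate from the rules and axioms; the third is obtained by adding one
column at a time.
\begin{enumerate}[label=(M\arabic*)]
\item If $g\in B$ and $\deg g<r$, then $y_eg\in B$.
\item If $|\pi|<r$, then $[y_ey_\pi]=[y_{\pi\cup\{e\}}]$ when $\pi\cup\{e\}$
is a matching, and $[y_ey_\pi]=0$ otherwise.
\item If $\im\pi\subseteq J\subseteq[m]$ and $|J|\le r$, then
$[y_\pi]=\sum[y_\tau]$, summed over the matchings $\tau\supseteq\pi$ with
image $J$. In case (a) the same holds with domains in place of images.
\end{enumerate}

\subsection{The transport map}
Let $R_n$ be the polynomial ring at rank $n$. Call $\pi$ \emph{admissible}
for $f\in R_n$ if $|\pi|\le r$ and $|\dom\pi\cup\supp\nu|\le r$ for every
monomial $\nu$ of $f$. For such $\pi$, define
$\Lambda_\pi(f)\in R_m\otimes Y$ by linear extension of
\[
 \Lambda_\pi(\nu)=
 \sum_{\substack{\tau\supseteq\pi\\ \dom\tau=\dom\pi\cup\supp\nu}}
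 \tau\nu\otimes[y_\tau].
\]
Write $\Lambda=\Lambda_\varnothing$. The ring $R_m$ acts on the first tensor
factor.

\begin{lemma}[Uniform polynomials are preserved]\label{lem:uniform}
Let $a$ be an axiom or target index supported in $\dom\pi$, and let $\pi$ be
admissible for $f_{a,n}$. Then
\[
 \Lambda_\pi(f_{a,n})=f_{\pi a,m}\otimes[y_\pi].
\]
Each monomial of $f_{\pi a,m}$ equals $\tau\nu$ for some monomial $\nu$ of
$f_{a,n}$ and some matching $\tau\supseteq\pi$.
\end{lemma}
\begin{proof}
Fix a monomial $\nu'\in R_m$ and put $J=\im\pi\cup\supp\nu'$. The terms on
the left with first factor $\nu'$ correspond to the matchings
$\tau\supseteq\pi$ with image $J$, through $\nu=\tau^{-1}\nu'$. Each has
coefficient $c(a,\tau^{-1}\nu')=c(\pi a,\nu')$. If this coefficient is zero,
$\nu'$ occurs on neither side. Otherwise $|J|\le r+kD\le n$, so at least one
such $\tau$ exists. This proves the last assertion. Admissibility now gives
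$|J|=|\dom\tau|\le r$, and (M3) shows that the classes $[y_\tau]$ sum to
$[y_\pi]$.
\end{proof}

\begin{lemma}[Adding an edge]\label{lem:edge}
Let $C$ be a subspace of $R_m$ and let $\pi\cup\{e\}$ be a matching. Suppose
$|\pi|<r$ and $|\dom\pi\cup\supp\nu|<r$ for every monomial $\nu$ of $f$. If
$\Lambda_\pi(f)\in C\otimes Y$, then
$\Lambda_{\pi\cup\{e\}}(f)\in C\otimes Y$.
\end{lemma}
\begin{proof}
A tensor lies in $C\otimes Y$ exactly when it is killed by
$\theta\otimes\mathrm{id}$ for every linear functional $\theta$ vanishing on
$C$. Fix such a $\theta$ and write $f=\sum_\nu f_\nu\nu$. By hypothesis
\[
 g=\sum_\nu\sum_\tau f_\nu\,\theta(\tau\nu)\,y_\tau
\]
lies in $B$, where $\tau$ ranges as in $\Lambda_\pi(\nu)$. Its degree is less
than $r$, so $y_eg\in B$ by (M1). By (M2), the terms surviving in $[y_eg]$
are those for which $\tau\cup\{e\}$ is a matching. For each $\nu$, the map
$\tau\mapsto\tau\cup\{e\}$ is a bijection from these $\tau$ to the matchings
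in $\Lambda_{\pi\cup\{e\}}(\nu)$, and it does not change $\tau\nu$. Hence
$(\theta\otimes\mathrm{id})\Lambda_{\pi\cup\{e\}}(f)=[y_eg]=0$.
\end{proof}

\subsection{Proof of the transfer theorem}
Let $C\subseteq R_m$ be the vector space of polynomials having a
$(d,w)$-derivation from $\Gamma_m$ in the chosen system. We first show that
\begin{equation}\label{eq:claim}
 f\text{ has a $(d,w)$-derivation from }\Gamma_n
 \quad\Longrightarrow\quad\Lambda(f)\in C\otimes Y .
\end{equation}
Linear combinations preserve the conclusion, so two steps remain.

\paragraph{Multiples of axioms.}
Let $\mu f_{a,n}\ne0$ have degree at most $d$ and width at most $w$. Put
$E=\supp\mu\cup\supp a$. Every monomial $\nu$ of $f_{a,n}$ satisfies
$|E\cup\supp\nu|\le w+\sigma=r$. We claim that
\[
 \Lambda(\mu f_{a,n})=\sum_{\dom\pi=E}(\pi\mu)\,\Lambda_\pi(f_{a,n}).
\]
For each $\nu$, both sides sum $c(a,\nu)\,\tau(\mu\nu)\otimes[y_\tau]$. On
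the left $\tau$ has domain $\supp(\mu\nu)$, and on the right it has domain
$\supp(\mu\nu)\cup\supp a$. In case (b) these domains coincide. In case (a)
the sums agree by the domain form of (M3).

By Lemma~\ref{lem:uniform}, the right side is
$\sum_\pi(\pi\mu)f_{\pi a,m}\otimes[y_\pi]$, and every monomial of
$(\pi\mu)f_{\pi a,m}$ is a relabelled monomial of $\mu f_{a,n}$. These
products therefore have degree at most $d$ and width at most $w$. This proves
\eqref{eq:claim} for NS. With $\mu=1$ it covers the axiom lines of PC.

\paragraph{Multiplication in PC.}
Let $f\ne0$ and $xf$ be lines of a $(d,w)$-derivation, with
$\Lambda(f)\in C\otimes Y$. Fix a matching $\pi$ with domain $\supp x$. Every
monomial $\nu$ of $f$ satisfies $|\supp x\cup\supp\nu|\le w<r$. Adding the
edges of $\pi$ one at a time, Lemma~\ref{lem:edge} gives
$\Lambda_\pi(f)\in C\otimes Y$.

Let $W$ be spanned by the monomials $\nu'$ for which $(\pi x)\nu'$ has degree
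at most $d$ and width at most $w$. By its definition,
$\Lambda_\pi(f)\in W\otimes Y$. Thus $\Lambda_\pi(f)\in(C\cap W)\otimes Y$.
The multiplication rule gives $(\pi x)(C\cap W)\subseteq C$, and so
\[
 \Lambda(xf)=\sum_{\dom\pi=\supp x}(\pi x)\,\Lambda_\pi(f)\in C\otimes Y .
\]
The argument does not depend on how $f$ was obtained, so it allows arbitrary
cancellations. This completes \eqref{eq:claim}.

\paragraph{The targets.}
Fix $b'\in\mathcal B_m$. By (M3), the classes $[y_\pi]$ with
$\im\pi=\supp b'$ sum to $[1]\ne0$. Choose one with $[y_\pi]\ne0$ and put
$b=\pi^{-1}b'\in\mathcal B_n$. By \eqref{eq:claim},
$\Lambda(G_b^{(n)})\in C\otimes Y$. Add the edges of $\pi$ one at a time.
Before each addition the joint supports have size at most $w+\sigma-1<r$, so
Lemma~\ref{lem:edge} applies. With Lemma~\ref{lem:uniform} we obtain
\[
 G_{b'}^{(m)}\otimes[y_\pi]=\Lambda_\pi(G_b^{(n)})\in C\otimes Y .
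\]
Since $[y_\pi]\ne0$, we have $G_{b'}^{(m)}\in C$. This proves
Theorem~\ref{thm:transfer}.\qed

\section{From width and degree to monomial size}\label{sec:size}
\subsection{Restricting a hereditary request}
\begin{proposition}\label{prop:restrict}
Let the request be hereditary, and let $m=\lfloor n/2\rfloor>4\sigma$. If
$\omega(m)>m/2-\sigma$, then $\size(n)\ge2^{m/2-2\sigma}$.
\end{proposition}
\begin{proof}
Choose $b\in\mathcal B_m$ whose target has no derivation from $\Gamma_m$ of
width at most $m/2-\sigma$. Consider any derivation of $G_b^{(n)}$ from
$\Gamma_n$. For an $m$-element set $Z$ with $\supp b\subseteq Z\subseteq[n]$,
set every variable not supported in $Z$ to zero. By heredity, axioms whose
indices are not supported in $Z$ become zero. The other axioms and the target
become their instances on $Z$. Relabel $Z$ as $[m]$, fixing $\supp b$
pointwise. The result is a derivation of $G_b^{(m)}$ from $\Gamma_m$.

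Hence every such $Z$ contains the support of an original monomial of width
greater than $m/2-\sigma$. Such a monomial has more than $m/2-2\sigma$ labels
outside $\supp b$. For a uniformly random $Z$, its support lies in $Z$ with
probability at most $2^{-(m/2-2\sigma)}$. The union bound proves the claim.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
In characteristic zero, the axioms $x_i^2-x_i$ and $\sum_ix_i-\frac12$ form a
hereditary family of unbounded PC degree~\cite{IPS}. Put
$j=\lfloor n/2\rfloor+1$, and let $C$ be the space of PC consequences of
degree $j+1$. The inclusion map from $(j-1)$-sets to $j$-sets is
surjective~\cite{Gottlieb}. Thus each monomial of degree $j$ is congruent
modulo $C$ to a polynomial of smaller degree, and $K[x]_{\le j+1}/C$ is
spanned by polynomials of degree less than $j$. Multiplication by the
variables induces commuting operators on this quotient. It is then a cyclic
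module killed by the axioms, hence zero. So there is a refutation of degree
and width at most $n/2+2$, and therefore one of size $2^{O(n)}$.
\end{remark}

\subsection{A size--degree relation for collision classes}
The next proposition is the relation of~\cite{CEI,IPS} with the number of
variables replaced by the number of classes.

\begin{proposition}\label{prop:classes}
Let $\Gamma$ have degree at most $D$, and let its variables be partitioned
into $N\ge1$ collision classes. If $\Gamma$ has an NS or PC refutation of
monomial size $S$, then it has a PC refutation of degree at most
$D+3+3\sqrt{N\ln((N+1)S)}$.
\end{proposition}
\begin{proof}
Let $\bar f$ be obtained from $f$ by deleting monomials with two distinct
variables from one class, and then multilinearising. The difference
$f-\bar f$ is derivable in degree $\deg f$. A \emph{reduced} derivation
starts from the polynomials $\bar f$, $f\in\Gamma$, and uses linear
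combinations and the rule $g\mapsto\overline{xg}$. A reduced refutation of
degree $e\ge D$ gives an ordinary one of degree at most $e+1$.

The given refutation yields a reduced one with at most $S'=(N+1)S$ distinct
monomials. For PC, reduce each line. For NS, build each product $\mu f$ one
variable at a time. The reduced form of each monomial then passes through at
most $N+1$ nonzero values.

Put $e=D+\lceil\sqrt{N\ln S'}\rceil$ and call a monomial \emph{large} if its
degree exceeds $e$. Reduced monomials have degree at most $N$, so we may
assume $e<N$. Put $\varepsilon=e/(2N)$. We prove the following by induction
on the number of classes, with $N,e,D$ fixed. \emph{If a reduced refutation
has $\Phi$ distinct large monomials and $\Phi(1-\varepsilon)^t<1$ for an
integer $t\ge0$, then there is a reduced refutation of degree at most $e+t$.}

Assume $\Phi>0$, so that $t\ge1$. Some class $X$ meets at least
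$2\varepsilon\Phi$ large monomials. Let $x_*$ be the variable of $X$ occurring
in the most of them. Consider the $0/1$ assignments $\rho$ to $X$ with at most
one value $1$. Put $I_\rho=x$ if $\rho(x)=1$, and
$I_\rho=1-\sum_{x\in X}x$ if $\rho$ is zero. Each $\rho$ maps reduced
refutations of $\Gamma$ to reduced refutations of $\Gamma|_\rho$.

Every $\rho$ other than the assignment $\rho_*$ with $x_*=1$ kills at least
$\varepsilon\Phi$ large monomials. By induction, $\Gamma|_\rho$ then has a
reduced refutation of degree at most $e+t-1$. Multiply its lines by $I_\rho$.
Its axioms become $I_\rho\overline{f|_\rho}=\overline{I_\rho f}$, which follow
from $\bar f$ in degree $D+1\le e+t$. So $I_\rho$ is derivable from $\Gamma$
in degree $e+t$.

We have thus derived $1-x_*$ and every $x\in X\setminus\{x_*\}$. From these
and $\bar f$ we derive $\overline{f|_{\rho_*}}$ in degree $D$. The induction
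hypothesis for $\Gamma|_{\rho_*}$, with the same $t$, completes the claim.
Finally take $t=\lfloor\varepsilon^{-1}\ln S'\rfloor+1\le2\sqrt{N\ln S'}+1$.
\end{proof}

\section{Interpolating certificates in characteristic zero}\label{sec:zero}
Now let $K$ have characteristic zero. Implied constants depend only on the
request. Write $I_d(n)$ for the space of polynomials with NS derivations of
degree at most $d$ from $\Gamma_n$. The coefficients $c(a,\nu)$ take finitely
many values $\mathbf c=(c_1,\ldots,c_e)$, since each relevant pair can be
relabelled into $[\sigma+kD]$. For an integer polynomial $P$, let $\|P\|$ be
the sum of the absolute values of its coefficients. This norm is
submultiplicative. There are $O(L^k)$ variables supported in $[L]$. Hence,
when $L=O(d)$, there are $d^{O(d)}$ monomials of degree at most $d$ supported
in $[L]$.

\subsection{One linear system for all ranks}
\begin{lemma}\label{lem:interp}
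Let $d\ge\max\{2,D\}$, $L=kd+2\sigma$ and $b\in\mathcal B_\sigma$. There are
a matrix $A(T)$ over $K[T]$ and a vector $g$ over $K$, with $M=d^{O(d)}$ rows,
such that for every $n\ge L+kD$,
\[
 G_b^{(n)}\in I_d(n)\quad\Longleftrightarrow\quad
 g\text{ is in the column span of }A(n).
\]
Every entry has the form $P(\mathbf c,T)$, where $P\in\Z[\mathbf X,T]$ is
linear in $\mathbf X$, has degree at most $L$ in $T$, and has norm $d^{O(d)}$.
\end{lemma}
\begin{proof}
For these $n$, the degree of $f_{a,n}$ depends only on the orbit of $a$. Let
$H\le S_n$ fix $[\sigma]$ pointwise; it fixes $G_b^{(n)}$. Every pair
$(\mu,a)$ with $f_{a,n}\ne0$ and $\deg\mu+\deg f_{a,n}\le d$ is $H$-conjugate
to a pair supported in $[L]$. For each pair supported in $[L]$ put
\begin{equation}\label{eq:orbitsum}
 F_{\mu,a}(n)=\sum_\iota(\iota\mu)f_{\iota a,n},
\end{equation}
where $\iota$ ranges over the injections of $[\sigma]\cup\supp\mu\cup\supp a$
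into $[n]$ that fix $[\sigma]$ pointwise. This is a positive integer multiple
of the $H$-average of $\mu f_{a,n}$. Averaging a certificate shows that
$G_b^{(n)}\in I_d(n)$ exactly when $G_b^{(n)}$ is a linear combination of the
$F_{\mu,a}(n)$.

An $H$-invariant polynomial of degree at most $d$ is determined by its
coefficients at the monomials $\nu$ supported in $[L]$. Use these as rows,
and let $g$ list the coefficients $c(b,\nu)$. The coefficient of $\nu$ in
\eqref{eq:orbitsum} is $\sum_\iota c(\iota a,\nu/\iota\mu)$, summed over the
$\iota$ with $\iota\mu\mid\nu$. Group the injections by their restriction to
the labels sent into $[L]$. There are at most $(L+1)^L$ groups. Within a
group the summand is constant, by invariance under permutations fixing $[L]$.
A group has $(n-L)(n-L-1)\cdots(n-L-j+1)$ members for some $j\le L$. As a
polynomial in $n$, this number has norm at most $(2L+1)^L$.
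\end{proof}

If $g$ lies in the column span of $A(T)$ over $K(T)$, the target is derivable
in degree $d$ at all but finitely many ranks. Otherwise let $\varrho$ be the
rank of $A(T)$, and choose a nonzero minor $\Delta(T)$ of order $\varrho+1$
of $[A(T)\mid g]$. Since $A(n)$ has rank at most $\varrho$,
\begin{equation}\label{eq:root}
 n\ge L+kD,\quad G_b^{(n)}\in I_d(n)\quad\Longrightarrow\quad\Delta(n)=0 .
\end{equation}

\begin{lemma}[Integer roots]\label{lem:roots}
There is a constant $C_0$, depending on $\mathbf c$, with the following
property. If $P\in\Z[\mathbf X,T]$ has degree at most $M$ in $\mathbf X$ and
$P(\mathbf c,T)\ne0$, then every positive integer root of $P(\mathbf c,T)$ is
at most $C_0^M\|P\|$.
\end{lemma}
\begin{proof}
The field $\Q(\mathbf c)$ is a finite extension of $\Q(\mathbf z)$ for some
algebraically independent tuple $\mathbf z$. Fix a basis
$\beta_1=1,\beta_2,\ldots$ of the extension. Choose
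$0\ne\varphi\in\Z[\mathbf z]$ so that multiplication by each $\varphi c_i$
has a matrix over $\Z[\mathbf z]$. Let $C_0$ bound $\|\varphi\|$ and the sum
of the norms of the entries of each matrix. Then
\[
 \varphi^MP(\mathbf c,T)=\sum_j\beta_jP_j(\mathbf z,T),\qquad
 P_j\in\Z[\mathbf z,T],\quad\|P_j\|\le C_0^M\|P\|.
\]
In some $P_j$, some monomial in $\mathbf z$ has a nonzero coefficient in
$\Z[T]$. A positive integer root of $P(\mathbf c,T)$ is a root of this
polynomial, so it divides its lowest nonzero coefficient.
\end{proof}

\subsection{Comparing the two systems}
The next lemma makes the plateau argument of~\cite[Theorem~5.5]{Kraj}
and~\cite[Section~10]{Riis} quantitative in characteristic zero.

\begin{lemma}\label{lem:compare}
For $d\ge2$ there is $F(d)=d^{O(d)}$ such that, at every rank $n$, each
polynomial with a PC derivation of degree at most $d$ lies in $I_{F(d)}(n)$.
\end{lemma}
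\begin{proof}
Let $W$ be the space of polynomials of degree at most $d$ at rank $n$. Let
$H\le S_n$ fix $[kd]\cap[n]$ pointwise. Every monomial of $W$ is
$H$-conjugate to one supported in $[2kd]$, so $\dim W^H\le M'=d^{O(d)}$.

Let $V\subsetneq V'$ be $S_n$-invariant subspaces of $W$. Maschke's theorem
gives an equivariant projection of $W$ onto a complement of $V$ in $V'$. It
is nonzero on some monomial, which we may take to be supported in $[kd]$.
The image of that monomial is $H$-fixed. Hence $\dim V^H<\dim(V')^H$.

The increasing invariant spaces $W_j=I_{d+j}(n)\cap W$ therefore satisfy
$W_j=W_{j+1}$ for some $j\le M'$. This space contains the axioms of degree at
most $d$. If $f\in W_j$ and $\deg(xf)\le d$, then $xf\in W_{j+1}=W_j$. So
$W_j$ contains every line of a PC derivation of degree at most $d$. Take
$F(d)=d+M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
By Lemma~\ref{lem:compare}, the two profiles are eventually bounded together.
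Suppose they are not, and fix $d\ge\max\{2,D\}$; smaller $d$ are covered by
enlarging $C$. Every target is a relabelling of one whose index lies in the
finite set $\mathcal B_\sigma$. So for some $b\in\mathcal B_\sigma$, the
vector $g$ is outside the column span of $A(T)$ over $K(T)$, and
\eqref{eq:root} applies.

The minor has degree at most $LM=d^{O(d)}$ in $T$. It equals
$P(\mathbf c,T)$, where $P$ has degree at most $M$ in $\mathbf X$ and
$\|P\|\le M!\,d^{O(dM)}=2^{d^{O(d)}}$. The degree bound and
Lemma~\ref{lem:roots} prove (i). Applying (i) at degree $F(d)$ proves (ii),
because $F(d)^{CF(d)}=2^{d^{O(d)}}$.

Inverting the bounds on the largest exceptional size gives the right-hand
column of the table. For the left-hand column, fix a small constant
$\varepsilon>0$. By (i), at most $\sqrt x$ sizes satisfy
$h_{\NS}(n)\le\varepsilon\lambda(x)$ when $x$ is large. By (ii), at most
$2^{\sqrt{\log x}}$ sizes satisfy $h_{\PC}(n)\le\varepsilon\lambda(\log x)$.
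Both counts are $o(x)$.
\end{proof}

\section{A family with slowly growing degree}\label{sec:example}
The following equations attach a number $\alpha_l$ to each label. They force
every natural number $j$ to occur, accompanied by $2^j$ and $2^{2^j}$. They
also assert that none of these numbers is the size of the universe. The
subscripts $h,i,j,l$ range over all labels, with repetitions allowed, and $u$
is a variable with empty support.
\begin{gather}
 \sum_lo_l=1,\qquad o_l\alpha_l=0,\qquad o_l(\beta_l-1)=0,\qquad
 o_l(\gamma_l-2)=0,\label{eq:e1}\\
 \sum_lg_{hijl}=1,\qquad
 g_{hijl}(\alpha_l-\alpha_h\alpha_i-\alpha_j-1)=0,\label{eq:e2}\\
 \alpha_l(\beta_l-2\beta_i)=v_{il}(\alpha_l-\alpha_i-1),\qquad
 \alpha_l(\gamma_l-\gamma_i^2)=v'_{il}(\alpha_l-\alpha_i-1),\label{eq:e3}\\
 \rho_l(u-\alpha_l)(u-\beta_l)(u-\gamma_l)=1,\label{eq:e4}\\
 \delta_l=1,\qquad u=\sum_l\delta_l .\label{eq:e5}
\end{gather}
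This is a uniform refutation request with integer coefficients and
$k=\sigma=D=4$.

\begin{theorem}[Failure of the linear gap]\label{thm:example}
Over every field of characteristic zero, this family is in the second case of
Theorem~\ref{thm:zero}, and
\begin{align*}
 h_{\NS}(n)&=O(\lambda(n))&&\text{for all large }n,\\
 h_{\NS}(n)&=O(\lambda(\log n))&&\text{for }n=2^j,\\
 h_{\PC}(n)&=O(\lambda(\log\log n))&&\text{for }n=2^{2^j}.
\end{align*}
\end{theorem}

\subsection{Short refutations}
A \emph{program} is a list of steps. Each step has value $0$, or has value
$xy+z+1$ where $x,y,z$ are the values of earlier steps. Fix $t\ge2$. Every
$j\le t^t$ is the last value of a program with at most $2t+1$ steps, by the
base-$t$ method familiar from addition chains~\cite{Brauer}. First compute
$0,1,\ldots,t$. Then write $j=xt+z+1$ with $0\le z<t$ and recurse on $x$,
which reaches $0$ within $t$ rounds. Fix one such program for each $j$, using
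a single step for $j=0$.

A \emph{labelling} $\eta$ assigns a label to each step. Let $q_\eta$ be the
product, over all steps, of the corresponding variable $o_l$ or $g_{hijl}$.
Here $l$ labels the step and $h,i,j$ label its inputs. Let $\out\eta$ be the
label of the last step. Write $\equiv$ for congruence modulo $I_{O(t)}(n)$,
with absolute implied constants. We have
\begin{equation}\label{eq:program}
 \sum_\eta q_\eta\equiv1,\qquad q_\eta(\alpha_{\out\eta}-j)\equiv0 .
\end{equation}
The first congruence follows by summing out the steps in reverse order, using
the totality axioms. For the second, induct along the program, starting from
$o_l\alpha_l=0$. At a step with value $xy+z+1$, multiply
\[
 \alpha_l-(xy+z+1)=(\alpha_l-\alpha_h\alpha_i-\alpha_j-1)
 +\alpha_h(\alpha_i-y)+y(\alpha_h-x)+(\alpha_j-z)
\]
by $q_\eta$. Each step raises the certificate degree by at most one.

Let $1\le j\le t^t$. Let $\theta$ and $\eta$ label the programs for $j-1$ and
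$j$, and put $i=\out\theta$ and $l=\out\eta$. Multiply \eqref{eq:e3} by
$q_\theta q_\eta$, use \eqref{eq:program}, and divide by $j$. This gives
\begin{equation}\label{eq:step}
 q_\theta q_\eta(\beta_l-2\beta_i)\equiv0,\qquad
 q_\theta q_\eta(\gamma_l-\gamma_i^2)\equiv0 .
\end{equation}

\paragraph{Doubling in NS.}
Put $E_j=\sum_\eta q_\eta\beta_{\out\eta}$. Summing the first congruence over
$\theta$ gives $q_\eta(\beta_l-2E_{j-1})\equiv0$. Summing over $\eta$ gives
$E_j\equiv2E_{j-1}$. Also $E_0\equiv1$. Linear combinations of these
congruences give $E_{j-1}\equiv2^{j-1}$ with no increase in degree. One
multiplication by $q_\eta$ now yields $q_\eta(\beta_l-2^j)\equiv0$.

\paragraph{Squaring in PC.}
We derive $q_\eta(\gamma_l-2^{2^j})$ by induction on $j$, within one fixed
degree $O(t)$. The case $j=0$ is an axiom. Suppose $q_\theta(\gamma_i-c)$ has
been derived for every $\theta$. These lines have degree at most $2t+2$,
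whatever the degree of their derivations. Multiply by $q_\eta(\gamma_i+c)$
and add the second polynomial in \eqref{eq:step} to obtain
$q_\theta q_\eta(\gamma_l-c^2)$. Sum over $\theta$ and use
\eqref{eq:program} to obtain $q_\eta(\gamma_l-c^2)$. The degrees of the new
lines have a bound $O(t)$ independent of $j$.

\paragraph{The contradiction.}
By \eqref{eq:e5}, $u-n\in I_1(n)$. If $n$ is $j$, $2^j$ or $2^{2^j}$, we have
therefore derived $q_\eta$ times one of the three linear factors in
\eqref{eq:e4}. That axiom gives $q_\eta$, and summing over $\eta$ gives $1$.
The refutation has degree $O(t)$, and it is an NS refutation in the first two
cases. Choosing $t=O(\lambda(j))$ with $t^t\ge j$ proves the upper bounds.

\subsection{No constant degree suffices}
Suppose $h_{\NS}(n)\le d$ for all large $n$, where $d\ge4$. The system in
Lemma~\ref{lem:interp} has entries in $\Z[T]$, and by \eqref{eq:root} it is
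solvable over $\Q(T)$. Clear denominators. We obtain polynomials
$P,P_{\mu,a}\in\Z[T]$, with $P\ne0$, such that for all large $n$
\begin{equation}\label{eq:generic}
 P(n)=\sum_{\mu,a}P_{\mu,a}(n)\,F_{\mu,a}(n).
\end{equation}
This is an identity of polynomials with integer coefficients.

Take a large prime $p$ and the field $\Fp(\zeta)$, with $\zeta$
transcendental. For $n\ge p$ we assign values in this field to the variables.
Put $\hat l=l$ for $l<p$ and $\hat l=0$ for $l\ge p$. Set
\[
 \alpha_l=\hat l,\qquad\beta_l=2^{\hat l},\qquad\gamma_l=2^{2^{\hat l}},
 \qquad\delta_l=1,\qquad u=\zeta .
\]
Let $o_l$ indicate that $l=0$. Let $g_{hijl}$ indicate that $l<p$ and
$\alpha_l=\alpha_h\alpha_i+\alpha_j+1$. Solve \eqref{eq:e4} for $\rho_l$.
When $\alpha_l\ne\alpha_i+1$, solve \eqref{eq:e3} for $v_{il}$ and $v'_{il}$.
Otherwise set them to zero. In that case either $\hat l=\hat\imath+1$ or
$\alpha_l=0$, so both left sides in \eqref{eq:e3} vanish.

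All axioms now hold except $u-\sum_l\delta_l$, whose value is $\zeta-n$. The
values assigned do not depend on $n$, and they are invariant under
permutations of the labels $l\ge p$. Group the injections in
\eqref{eq:orbitsum} by their restriction to the labels sent into $[p]$. As in
Lemma~\ref{lem:interp}, the value of $\sum_\iota\iota\mu$ is then a polynomial
in $n$ over $\Fp(\zeta)$ of degree at most $L$. Evaluating
\eqref{eq:generic} therefore gives
\[
 P(n)=(\zeta-n)\,Q(n)
\]
for all large $n$, where $Q\in\Fp(\zeta)[T]$ has degree bounded independently
of $p$. The polynomial $P(T)-(\zeta-T)Q(T)$ vanishes on all of $\Fp$, so it is
zero when $p$ is large. Substituting $T=\zeta$ shows that $p$ divides every
coefficient of $P$. This is false for large $p$, and
Theorem~\ref{thm:example} follows.\qed

\begin{remark}
At $n=2^{2^j}$ with $j=t^t$, the PC degree is $O(t)$, while
Theorem~\ref{thm:zero} gives NS degree $\Omega(j/\log j)=t^{\Omega(t)}$. So
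the bound $d^{O(d)}$ in Lemma~\ref{lem:compare} is also optimal.
\end{remark}

\section{Conclusion}
The linear gap for uniform consequences comes from the hardness of comparing
the sizes of two universes. In characteristic $p$, low-degree PC cannot
refute a bijection between suitably congruent sizes, and this gives the four
types with a pointwise width bound. Over any field it cannot refute an
injection into a large universe, and this gives the monomial-size dichotomy
for hereditary requests. In characteristic zero a general request can test
the universe size against any integer named by a short computation. The gap
then shrinks to the rates of Theorem~\ref{thm:zero}.

Two questions in characteristic zero are left open. The best PC lower bound
valid for almost all $n$ lies between $\lambda(\log n)$ and $\lambda(n)$.
Also, our counterexample uses non-Boolean variables, so it does not decide
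the linear gap for translations of first-order sentences.

\end{document}
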